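\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\E{{\mathcal E}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Sharp stability for 1D QHD]{Weak solutions to the 1-D QHD system: Sharp Stability, Weak Closure and Non-uniqueness without Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the compactness of weak solutions to the one dimensional quantum hydrodynamics (QHD) system. Antonelli, Marcati and Zheng proved stability in the local energy norm when the generalized chemical potential $\lambda$ and $\d_t\sqrt\rho$ are bounded in $L^\infty_tL^2_x$ and one of three further conditions holds. We show that, besides mass and energy, a bound on $\lambda$ in $L^1_tH^{-s}_{x,loc}$ for some $s<1$ is enough, and that this is false for $s=1$. The failure occurs for a dense set of initial data, along sequences of solutions which share the same datum, conserve the energy and have no vacuum. In particular such solutions are not unique. We also determine all weak limits of solutions with bounded mass and energy: they are exactly the solutions of the system with an additional nonnegative stress. The construction is a convex integration scheme based on concentrated wave packets moving at the group velocity.
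\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the one dimensional quantum hydrodynamics (QHD) system
\begin{equation}\label{eq:QHD}
\left\{\begin{aligned}
&\d_t\rho+\d_xJ=0\\
&\d_tJ+\d_x\Big(\frac{J^2}{\rho}+p(\rho)\Big)=\frac12\rho\,\d_x\Big(\frac{\d_x^2\sqrt\rho}{\sqrt\rho}\Big)
\end{aligned}\right.
\end{equation}
on $Q=[0,T]\times\R$, with $0<T<\infty$. Here $\rho$ is the mass density, $J$ is the momentum density and $p(\rho)=\frac{\gamma-1}{\gamma}\rho^\gamma$, $1<\gamma<\infty$. The system is a model for superfluids and Bose--Einstein condensates, and it arises from the nonlinear Schr\"odinger equation through the Madelung transform. Following \cite{AM1,AM2,AMZ1}, we write $J=\sqrt\rho\Lambda$ and describe the fluid by its state $(\sqrt\rho,\Lambda)$ in
\[
X=\{(a,\Lambda)\in H^1(\R)\times L^2(\R):\ a\geq0\}.
\]
The momentum equation is understood in the conservative form
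\begin{equation}\label{eq:mom}
\d_tJ+\d_x\big(\Lambda^2+(\d_x\sqrt\rho)^2+p(\rho)\big)=\tfrac14\d_x^3\rho,
\end{equation}
and the energy is
\[
E(t)=\int_\R e\,dx,\qquad e=\tfrac12(\d_x\sqrt\rho)^2+\tfrac12\Lambda^2+f(\rho),\qquad f(\rho)=\tfrac1\gamma\rho^\gamma.
\]

The energy controls the quadratic terms in \eqref{eq:mom} only in $L^1$, so it is not clear whether a limit of weak solutions is a weak solution. To address this problem, Antonelli, Marcati and Zheng \cite{AMZ1} introduced the generalized chemical potential $\lambda$, defined by
\begin{equation}\label{eq:lambda}
\sqrt\rho\,\lambda=-\tfrac14\d_x^2\rho+e+p(\rho).
\end{equation}
They call GCP solutions those with $\lambda,\d_t\sqrt\rho\in L^\infty_tL^2_x$, which corresponds to $H^2$ regularity of a wave function. Their stability theorem \cite[Theorem 4]{AMZ1} states that a sequence of GCP solutions with uniform bounds is precompact in $L^2(0,T;H^1_{loc}\times L^2_{loc})$, provided that one of the following conditions holds: the densities are positive, the energy densities are continuous in $x$, or a local energy (entropy) inequality is satisfied.

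Two questions arise: how much control of $\lambda$ is needed, and whether the mass and the energy are enough by themselves. We answer both. Throughout, weak solutions have bounded mass and energy; the definitions are in Section \ref{sect:prel}.

\begin{thm}[Stability]\label{thm:stab}
Let $0\le s<1$ and let $(\rho_n,J_n)$ be weak solutions to \eqref{eq:QHD} such that
\[
\|\sqrt{\rho_n}\|_{L^\infty(0,T;H^1)}+\|\Lambda_n\|_{L^\infty(0,T;L^2)}\le M_1.
\]
Assume that they have generalized chemical potentials $\lambda_n$ which are bounded in $L^1(0,T;H^{-s}_{loc})$. Then, along a subsequence and for every $q<\infty$,
\[
\sqrt{\rho_n}\to\sqrt\rho\quad\text{in }L^q(0,T;H^1_{loc}),\qquad
\Lambda_n\to\Lambda\quad\text{in }L^q(0,T;L^2_{loc}).
\]
The limit is a weak solution and $\Lambda=0$ a.e. on $\{\rho=0\}$.

If $\lambda_n$ and $\d_t\rho_n$ are bounded in $L^\infty(0,T;H^{-s}_{loc})$, then one can take $q=\infty$, and the limit satisfies the same bounds.
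\end{thm}

For $s=0$, this removes the three alternative conditions of \cite{AMZ1} and makes the convergence uniform in time. For $s>\frac12$, it shows that a bound on $\lambda_n$ in $L^1([0,T]\times[-L,L])$, for every $L$, is sufficient.

The range $s<1$ is optimal. We call a weak solution \emph{vacuum-free and conservative} if
\[
\rho>0\ \text{on }Q,\qquad(\sqrt\rho,\Lambda)\in C([0,T];X),\qquad E(t)=E(0)\ \text{for all }t\in[0,T].
\]
We say that $(\rho_n,J_n)$ \emph{converges weakly} to $(\rho,J)$ if $\rho_n\to\rho$ locally uniformly on $Q$ and $J_n(t)\rightharpoonup J(t)$ in $L^2$ for every $t$.

\begin{thm}[Instability and non-uniqueness without vacuum]\label{thm:inst}
For every initial state in a dense subset of $X$ there is a sequence $(\rho_n,J_n)$ of vacuum-free and conservative weak solutions, all with this initial state, such that
\begin{itemize}
\item $\lambda_n$ and $\d_t\rho_n$ are bounded in $L^\infty(0,T;H^{-1}_{loc})$;
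\item $(\rho_n,J_n)$ converges weakly to a pair which is not a weak solution.
\end{itemize}
In particular, Theorem \ref{thm:stab} is false for $s=1$, and each of these initial states has infinitely many vacuum-free and conservative weak solutions.
\end{thm}

The loss of compactness can be described completely. A \emph{subsolution} is a pair $(\rho,J)$ which solves the system after a nonnegative measure $R$ is added to the flux in \eqref{eq:mom}. Its energy is $\E(t)=E(t)+\frac12\int R(t)$; see Definition \ref{def:sub}.

\begin{thm}[Weak closure]\label{thm:closure}
Let $\bar E\ge0$.
\begin{itemize}
\item[(1)] Every sequence of weak solutions with bounded masses and with energies satisfying $\limsup_n\|E_n\|_{L^\infty(0,T)}\le\bar E$ has a subsequence which converges weakly to a subsolution with $\E\le\bar E$ a.e.
\item[(2)] Every subsolution with $\E\le\bar E$ a.e. is the weak limit of vacuum-free and conservative weak solutions, whose masses converge to its mass and whose energies converge to $\bar E$.
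\end{itemize}
\end{thm}

For example, let $\rho(t)$ be the centered Gaussian probability density with standard deviation $L=2\exp(t)$, and let $J=x\rho$. This pair is a subsolution with $R=(L^2-\frac1{4L^2})\rho-p(\rho)>0$. It is therefore a weak limit of energy conserving solutions, although its own kinetic energy grows exponentially.

The framework of \cite{AMZ1} was extended to several dimensions in \cite{AMZ2} and to collisional models in \cite{AMZ3,Z}. The stability results there use $L^2$ bounds on the chemical potential and positive densities. Non-uniqueness for the QHD system was known through two mechanisms. Donatelli, Feireisl and Marcati \cite{DFM} use oscillations of the solenoidal part of the momentum, which is absent in one dimension. Markowich and Sierra \cite{MS} use changes in the topology of the vacuum set. In the opposite direction, weak-strong uniqueness is studied in \cite{GLT,BGL}. Moreover, without vacuum, the one dimensional Gross--Pitaevskii system written for $\rho$ and $v=J/\rho$ is well posed in its energy space \cite{BGS,W}. This does not conflict with Theorem \ref{thm:inst}: dividing \eqref{eq:mom} by $\rho$ produces terms which are cubic in $(\d_x\rho,J)$, and the energy does not control them.

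Our construction belongs to the convex integration theory of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. From it we take the notion of subsolution and the idea of removing the stress first at the initial time. Weak closure and density theorems for the incompressible Euler equations are proved in \cite{SW}. Concentrated building blocks compensated by a temporal corrector are due to Buckmaster and Vicol \cite{BV}, and travelling ones appear in \cite{BCV,MoS}. For one dimensional dispersive equations, the recent schemes \cite{GMPR,P} work below the integrability of the nonlinearity, because the dispersive error is too large in $L^1$. Here the building blocks obey the dispersion relation and move at the group velocity. The large part of that error then cancels, and we obtain ordinary distributional solutions.

The paper is organized as follows. Section \ref{sect:prel} contains the definitions and some elementary bounds, and Section \ref{sect:stab} the proof of Theorem \ref{thm:stab}. In Section \ref{sect:pack} we perturb a subsolution by wave packets. In Section \ref{sect:iter} we iterate this step and prove Theorems \ref{thm:inst} and \ref{thm:closure}. Section \ref{sect:cont} shows that GCP solutions always have a continuous energy density, so that the continuity hypothesis in the existence theorem \cite[Theorem 2]{AMZ1} is necessary.

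\section{Notations and Preliminaries}\label{sect:prel}
We write
\[
a=\sqrt\rho,\qquad U=(\d_xa,\Lambda),\qquad k=|U|^2,\qquad F=f-\tfrac12p.
\]
Thus $e=\frac12k+f(\rho)$ and $aU=(\frac12\d_x\rho,J)$. The norm on $X$ is given by $\|(a,\Lambda)\|_X^2=\|a\|_{L^2}^2+\|U\|_{L^2}^2$. A sequence is bounded in $L^q(0,T;H^{-s}_{loc})$ if its product with any fixed $\chi\in C_c^\infty(\R)$ is bounded in $L^q(0,T;H^{-s}(\R))$. Integrals without a domain are over $\R$, or over $Q$ if they are double.

\begin{defn}[Subsolutions and weak solutions]\label{def:sub}
Let $(a,\Lambda)\in L^\infty(0,T;X)$, $\rho=a^2$ and $J=a\Lambda$. The pair $(\rho,J)$ is a \emph{subsolution} if there is a bounded, weakly* measurable family $R(t)$ of finite nonnegative measures on $\R$ such that $K=k+p(\rho)+R$ satisfies
\begin{equation}\label{eq:lin}
\d_t\rho+\d_xJ=0,\qquad\d_tJ+\d_xK=\tfrac14\d_x^3\rho\qquad\text{in }\mathcal D'((0,T)\times\R).
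\end{equation}
Its energy is
\begin{equation}\label{eq:energy}
\E(t)=E(t)+\frac12\int R(t)=\frac12\int K(t)+\int F(\rho(t))\,dx.
\end{equation}
It is a \emph{weak solution} if $R=0$.
\end{defn}

\begin{defn}[Generalized chemical potential]
A state $(a,\Lambda)\in X$ has generalized chemical potential $\lambda\in H^{-1}_{loc}$ if, for all compactly supported $\zeta\in H^1(\R)$,
\begin{equation}\label{eq:gcp}
\langle\lambda,a\zeta\rangle=\int\tfrac14\d_x\rho\,\d_x\zeta+(e+p(\rho))\zeta\,dx.
\end{equation}
For a weak solution we require \eqref{eq:gcp} for a.e. $t$.
\end{defn}

This is the weak form of \eqref{eq:lambda}. As in the Morawetz estimates of \cite{AMZ1}, we use the primitive $G(t,x)=\int_{-\infty}^xJ(t,y)\,dy$.

\begin{lem}\label{lem:basic}
Every subsolution satisfies
\begin{equation}\label{eq:G}
\d_tG+K=\tfrac14\d_x^2\rho.
\end{equation}
After a modification on a null set of times, $\rho\in C([0,T];L^1)$, the mass $\int\rho\,dx$ is constant, and $\rho$ and $G$ are bounded in $C^{1/4}(Q)$ in terms of the mass, $\|\E\|_{L^\infty}$ and $T$. If $(\rho,J)$ and $(\rho_n,J_n)$ are subsolutions with uniformly bounded mass and energy, and $\rho_n\to\rho$ locally uniformly, then $(\rho_n,J_n)$ converges weakly to $(\rho,J)$.
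\end{lem}

\begin{proof}
Since $a$ is bounded, $\d_x\rho$ and $J$ are bounded in $L^\infty_t(L^1\cap L^2)$. To get \eqref{eq:G}, test the momentum equation with $\chi(x/L)\int_x^\infty\eta(t,y)\,dy$, where $\eta$ is a test function and $\chi\in C_c^\infty$ equals $1$ near $0$, and let $L\to\infty$.

Let $w$ be $\rho$ or $G$, and let $w^\eps$ be its mollification in $x$ at scale $\eps\le1$. We have $\d_xw\in L^\infty_tL^2$ and $\d_tw\in L^\infty_tH^{-1}$. Hence $|w-w^\eps|\le C\eps^{1/2}$ and $|\d_tw^\eps|\le C\eps^{-3/2}$, and the choice $\eps=|t-t'|^{1/2}$ gives the H\"older bound. Likewise $\|\rho-\rho^\eps\|_{L^1}\le C\eps$, $\|\d_t\rho^\eps\|_{L^1}\le C/\eps$ and $\int\d_t\rho^\eps\,dx=0$. This gives the continuity in $L^1$ and the conservation of mass.

Finally, $G_n$ is precompact in $C_{loc}(Q)$. Any limit $\bar G$ satisfies $\d_x\bar G(t)\in L^2$ and $\d_x^2\bar G=-\d_t\rho=\d_xJ$, so $\d_x\bar G=J$. Therefore $J_n(t)\rightharpoonup J(t)$ for every $t$.
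\end{proof}

We always use these continuous representatives. Their values at $t=0$ are the initial data, so our weak solutions are weak solutions in the sense of \cite{AMZ1}. In that paper the name ``finite energy weak solution'' also includes the inequality $E(t)\le E(0)$. Theorem \ref{thm:stab} does not need it, and all the solutions we construct satisfy it with equality. We will use the following existence result.

\begin{thm}[{\cite[Theorem 1]{AMZ1}}]\label{thm:exist}
If $(a_0,\Lambda_0)\in X$ and $\Lambda_0=0$ a.e. on $\{a_0=0\}$, then there is a global weak solution with this initial state such that $E(t)=E(0)$ for all $t$.
\end{thm}

\section{Stability}\label{sect:stab}
The chemical potential prevents the energy from concentrating near the vacuum, and it gives compactness of $\d_x\rho$. The equations then transfer this compactness to $J$.

Fix $0\le s<1$, a bounded open interval $\Omega$, a function $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, and $\chi\in C_c^\infty(\R)$ equal to $1$ on $\Omega$. Set $\ell=1+\|\chi\lambda\|_{H^{-s}}$. By interpolation,
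\begin{equation}\label{eq:interp}
|\langle\lambda,w\rangle|\le\ell\,\|w\|_{L^2}^{1-s}\|w\|_{H^1}^s\qquad\text{for }w\in H^1\text{ supported in }\Omega.
\end{equation}
When two states are compared, a tilde marks the second one, and we write
\[
r=\rho-\tilde\rho,\qquad j=J-\tilde J,\qquad g=G-\tilde G.
\]

\begin{lem}\label{lem:states}
Consider two states of norm at most $M_1$, with generalized chemical potentials in $H^{-s}_{loc}$. Let $\eps=\|a-\tilde a\|_{L^\infty(\Omega)}$ and $0<\delta\le1$. Then, with $C=C(M_1,\Omega,\varphi,\gamma)$,
\begin{align}
\int_{\{a\le2\delta\}}\varphi k\,dx&\le C\ell\,\delta^{1-s},\label{eq:vac}\\
\int\varphi(\d_xr)^2dx&\le C(\ell+\tilde\ell)\,\eps^{1-s}.\label{eq:rx}
\end{align}
If $\eps\le\delta$, then also
\begin{equation}\label{eq:U}
\int\varphi|U-\tilde U|^2dx\le C(\ell+\tilde\ell)\Big(\delta^{1-s}+\frac{\eps^{1-s}}{\delta^2}\Big)+\frac C{\delta^2}\int\varphi j^2dx.
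\end{equation}
\end{lem}

\begin{proof}
Take $\zeta=\varphi\delta/(a+\delta)$ in \eqref{eq:gcp}. Since $e+p\ge\frac12k$ and $(\d_xa)^2\le k$, the integrand is at least
\[
\frac{\varphi k}2\Big(\frac\delta{a+\delta}-\frac{a\delta}{(a+\delta)^2}\Big)-\frac\delta2|\d_x\varphi\,\d_xa|
=\frac{\varphi k}2\,\frac{\delta^2}{(a+\delta)^2}-\frac\delta2|\d_x\varphi\,\d_xa|.
\]
Moreover $\|a\zeta\|_{L^2}\le C\delta$ and $\|a\zeta\|_{H^1}\le C$. Thus \eqref{eq:interp} gives \eqref{eq:vac}.

Next take $\zeta=\varphi r$ in \eqref{eq:gcp} for both states and subtract:
\[
\frac14\int\d_xr\,\d_x(\varphi r)\,dx=\langle\lambda,a\varphi r\rangle-\langle\tilde\lambda,\tilde a\varphi r\rangle-\int\big(e+p(\rho)-\tilde e-p(\tilde\rho)\big)\varphi r\,dx.
\]
On $\Omega$ we have $|r|\le C\eps$, and $a\varphi r$, $\tilde a\varphi r$ are bounded in $H^1$. Hence \eqref{eq:rx} follows from \eqref{eq:interp}.

To prove \eqref{eq:U}, we split $\Omega$ in two parts. Where $a\le\delta$ we have $\tilde a\le2\delta$, and we apply \eqref{eq:vac} to both states. Where $a>\delta$ we use \eqref{eq:rx} and the identity
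\[
a(U-\tilde U)=(\tfrac12\d_xr,\,j)-(a-\tilde a)\tilde U.\qedhere
\]
\end{proof}

The next Lemma is an identity of div-curl type \cite{Tar}. It is the analogue, for a difference of solutions, of the Morawetz identity in \cite{AMZ1}.

\begin{lem}\label{lem:equi}
Consider two weak solutions of norm at most $M_1$ in $L^\infty(0,T;X)$, and let $\eta\in C_c^\infty(0,T)$. Then
\[
\Big|\iint\eta\varphi\big(j^2-\tfrac14(\d_xr)^2\big)\,dxdt\Big|\le C\sup_{[0,T]\times\Omega}(|r|+|g|),
\]
where $C$ also depends on $\eta$ and $T$.
\end{lem}

\begin{proof}
We have $\d_tr=-\d_xj$, $\d_xg=j$ and $\d_tg=\frac14\d_x^2r-(K-\tilde K)$. Therefore
\[
j^2-\tfrac14(\d_xr)^2=\d_t(rg)+\d_x\big(jg-\tfrac14r\d_xr\big)+r(K-\tilde K).
\]
To justify this, mollify the three linear relations in $x$, apply the product rule, and remove the mollification. This is possible because $r,g$ are bounded and uniformly continuous, $j,\d_xr\in L^2(Q)$ and $K-\tilde K\in L^1(Q)$. Testing with $\eta\varphi$ gives the estimate.
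\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Lemma \ref{lem:basic} we may assume that $\rho_n$, $a_n$ and $G_n$ converge locally uniformly on $Q$. We compare the solutions of indices $n$ and $n'$, and let $n,n'\to\infty$. The functions $\ell_n$ are bounded in $L^1(0,T)$, so \eqref{eq:rx} gives $\iint\varphi(\d_xr)^2\to0$. By Lemma \ref{lem:equi}, $\iint\eta\varphi j^2\to0$ for every $0\le\eta\in C_c^\infty(0,T)$. Then \eqref{eq:U} yields
\[
\limsup_{n,n'\to\infty}\iint\eta\varphi|U_n-U_{n'}|^2dxdt\le C\delta^{1-s}\qquad\text{for all }0<\delta\le1.
\]
Hence $U_n$ converges in $L^2_{loc}((0,T)\times\R)$. Being bounded in $L^\infty_tL^2_x$, it converges in $L^q(0,T;L^2_{loc})$ for all $q<\infty$, and we can pass to the limit in \eqref{eq:lin}. For large $n$ we have $a_n\le2\delta$ on $\{a=0\}\cap([0,T]\times\Omega)$. Thus \eqref{eq:vac} shows that $U=0$ a.e. on $\{a=0\}$.

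Under the stronger hypothesis, $\ell_n$ is bounded in $L^\infty(0,T)$. Moreover, for a.e. $t$,
\[
\int\varphi j^2dx=\langle\d_tr,\varphi g\rangle-\int\d_x\varphi\,jg\,dx\le C\|g(t)\|_{L^\infty(\Omega)}^{1-s}.
\]
So \eqref{eq:U} gives convergence in $L^\infty(0,T;L^2_{loc})$. We can now pass to the limit in \eqref{eq:gcp}. This shows that a weak* limit of $\lambda_n$ is a generalized chemical potential for the limit, and the bounds follow by lower semicontinuity.
\end{proof}

\begin{rem}
The inequality $E(t)\le E(0)$ passes to the limit whenever the initial states converge in $X$, again by lower semicontinuity.
\end{rem}

\section{Wave Packets and Perturbation of Subsolutions}\label{sect:pack}
From now on $I$ denotes either $[0,T]$ or $(0,T]$.

\begin{defn}[Regular and strict subsolutions]
A subsolution is \emph{regular} if $\rho>0$ on $Q$, $(a,\Lambda)\in C([0,T];X)$, $R\in C([0,T];L^1)$ and $\E$ is constant. It is \emph{strict on $I$} if it is regular, the functions $\d_x\rho$, $J$, $R$ are continuous on $I\times\R$, and $R>0$ there.
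\end{defn}

A regular subsolution with $R=0$ is a vacuum-free and conservative weak solution. For any potential $\Phi(t,x)$, the linear system \eqref{eq:lin} is invariant under
\begin{equation}\label{eq:pot}
(\rho,J,K)\mapsto\big(\rho+\d_x^2\Phi,\ J-\d_t\d_x\Phi,\ K+\d_t^2\Phi+\tfrac14\d_x^4\Phi\big).
\end{equation}
We define the energy of a triple $(\rho,J,K)$ with $\rho\ge0$ by the last expression in \eqref{eq:energy}. The following Lemma allows us to make it exactly constant.

\begin{lem}\label{lem:ode}
Let $(\rho,J,K)$ be a triple with $\rho,K\in C([0,T];L^1)$, $0\le\rho\le b$ and energy $\E$. Let $\chi\in C^\infty\cap W^{4,1}(\R)$ satisfy $\int\chi=1$, and let $\bar E\in\R$. There is $y\in C^2[0,T]$ such that
\[
\|y\|_{C^2}\le C\|\bar E-\E\|_{L^\infty},\qquad|y''-2(\bar E-\E)|\le C\|\chi''\|_{L^1}|y|,
\]
with the following properties. If $0\le\rho+y\chi''\le b+1$, the triple obtained from \eqref{eq:pot} with $\Phi=y(t)\chi(x)$ has constant energy $\bar E$. If $\E=\bar E$ on $[0,t_0]$, then $y=0$ on $[0,t_0]$. The constant $C$ depends only on $T,b,\gamma$ and an upper bound for $\|\chi''\|_{L^1}$.
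\end{lem}

\begin{proof}
Let $F_b$ be a Lipschitz function on $\R$ which equals $F$ on $[0,b+1]$. Solve
\[
\tfrac12y''=\bar E-\E(t)-\int\big[F_b(\rho+y\chi'')-F_b(\rho)\big]dx,\qquad y(0)=y'(0)=0.
\]
The integral is continuous in $t$, vanishes for $y=0$, and is Lipschitz in $y$ with constant $\mathrm{Lip}(F_b)\|\chi''\|_{L^1}$. The assertions follow from the Cauchy--Lipschitz theorem, Gronwall's inequality and \eqref{eq:energy}.
\end{proof}

Given a subsolution which is strict on $I$, an \emph{amplitude} is a function $A\in C^\infty(Q)$ with compact support in $I\times\R$ such that $A^2<\rho R$ on $I\times\R$. We set
\[
m_A(t)=\int\frac{A^2}\rho\,dx\le\int R(t)\,dx.
\]
The next Proposition, which is the core of the construction, transfers the amount $m_A$ from $\int R$ to $\int k$.

\begin{prop}\label{prop:step}
Let $(\rho,J)$ be strict on $I$, let $A$ be an amplitude supported in $\{t<\tau\}$, where $0<\tau\le\infty$, and let $\eps>0$. There is a subsolution $(\hat\rho,\hat J)$, strict on $I$ and with the same mass and energy, which coincides with $(\rho,J)$ outside a compact subset of $I\times\R$ and satisfies
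\begin{itemize}
\item[(a)] $|\hat\rho-\rho|\le\eps\min\{1,\rho\}$ on $Q$;
\item[(b)] $\|(\hat a,\hat\Lambda)(t)-(a,\Lambda)(t)\|_X^2\le m_A(t)+\eps$ for all $t$;
\item[(c)] $\int\hat R(t)\,dx\le\int R(t)\,dx-m_A(t)+\eps$ for all $t$;
\item[(d)] $|\d_x\hat\rho-\d_x\rho|+|\hat J-J|+|\hat R-R|\le\eps\min\{1,R\}$ on $Q\cap\{t\ge\tau\}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: the profile.} Choose a smooth $B\ge0$, compactly supported in $(I\times\R)\cap\{t<\tau\}$, such that $B>A^2/\rho$ on $\supp A$ and $B<R$ on $I\times\R$. For this, take a smooth function lying strictly between $A^2/\rho$ and $R$ and multiply it by a cut-off. Fix a rectangle $\Gamma=[t_0,T]\times[-L,L]\subset I\times\R$ containing $\supp B$. Since $B$ is bounded below on $\supp A$, there is $C_1>0$ with
\begin{equation}\label{eq:C1}
2|\d_xA|+\frac{|A|}\rho\big(|\d_x\rho|+2|J|\big)\le C_1B.
\end{equation}
Let $W\ge0$ be smooth and $1$-periodic, with
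\[
\int_0^1W^2=1,\qquad\int_0^1W=\delta.
\]
By concentrating a bump function we can make $\delta$ arbitrarily small. We fix $W$ so that, for some $c>0$,
\begin{equation}\label{eq:delta}
R-(1+C_1\delta)B\ge c\quad\text{on }\Gamma,\qquad C_1\delta\sup_t\int B\,dx\le\frac\eps2.
\end{equation}
The function $H=W^2+C_1W-(1+C_1\delta)$ has zero mean. Let $Z$ be periodic with $Z''=H$.

\emph{Step 2: the packets and the corrector.} For large parameters $\sigma$ and $N$, set
\[
\theta=Nx-\tfrac12N^2t,\qquad z=\sigma(x-Nt),
\]
\[
\Phi_1=\frac2{N^3}\,A\,W(z)\sin\theta,\qquad\Phi_2=\frac1{\sigma^2N^2}\,B\,Z(z).
\]
Below, $W$ and $H$ are evaluated at $z$. We first keep $\sigma$ fixed, and we allow the constants in $O(\cdot)$ to depend on it. The envelope $\beta=AW(z)$ satisfies $\d_t^i\d_x^l\beta=O(N^i)$. It moves at the group velocity $N$, in the sense that
\[
\d_t\beta+N\d_x\beta=(\d_tA+N\d_xA)W.
\]
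Differentiating $\Phi_1$, we find
\[
\d_x^2\Phi_1=O(N^{-1}),\quad\d_x^3\Phi_1=-2\beta\cos\theta+O(N^{-1}),\quad\d_t\d_x\Phi_1=\beta\sin\theta+O(N^{-1}),
\]
and
\begin{align*}
\d_t^2\Phi_1&=-\tfrac N2\beta\sin\theta-\tfrac2N\d_t\beta\cos\theta+O(N^{-1}),\\
\tfrac14\d_x^4\Phi_1&=\tfrac N2\beta\sin\theta-2\d_x\beta\cos\theta+O(N^{-1}).
\end{align*}
In the sum of the last two lines the terms of order $N$ cancel, and so do the derivatives of $W$:
\[
\d_t^2\Phi_1+\tfrac14\d_x^4\Phi_1=-2\d_xA\,W\cos\theta+O(N^{-1}).
\]
For the corrector we have
\[
\d_t^2\Phi_2=BH+O(N^{-1}),\qquad\d_t\d_x\Phi_2=O(N^{-1}),\qquad\d_x^l\Phi_2=O(N^{-2}).
\]
One integration by parts also gives $\int\d_xA\,W\cos\theta\,dx=O(N^{-1})$, uniformly in $t$.

We now choose $N=N(\sigma)$ so large that all these remainders are at most $1/\sigma$. We write $o(1)$ for quantities which tend to zero uniformly as $\sigma\to\infty$. If $h\in C(Q)$ has compact support and $V$ is continuous and $1$-periodic, the uniform continuity of $h$ gives
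\begin{equation}\label{eq:avg}
\int h(t,x)V(z)\,dx=\Big(\int_0^1V\Big)\int h(t,x)\,dx+o(1).
\end{equation}

\emph{Step 3: the energy.} Apply \eqref{eq:pot} with $\Phi_1+\Phi_2$. For large $\sigma$ the density remains positive. By \eqref{eq:energy} and \eqref{eq:avg}, the energy changes by
\[
\frac12\int\big(BH-2\d_xA\,W\cos\theta\big)dx+o(1)=o(1).
\]
If $t_0>0$, it does not change for $t\le t_0$. Lemma \ref{lem:ode}, with a fixed $\chi\in C_c^\infty(-L,L)$, provides $y$ with $\|y\|_{C^2}=o(1)$ which restores the original energy. Let $(\hat\rho,\hat J,\hat K)$ be given by \eqref{eq:pot} with $\Phi=\Phi_1+\Phi_2+y\chi$. This triple has the original mass and energy, and it coincides with $(\rho,J,K)$ outside $\Gamma$. On $\Gamma$,
\begin{equation}\label{eq:exp}
\begin{aligned}
\hat\rho&=\rho+o(1),&\tfrac12\d_x\hat\rho&=\tfrac12\d_x\rho-AW\cos\theta+o(1),\\
\hat J&=J-AW\sin\theta+o(1),\quad&\hat K&=K+BH-2\d_xA\,W\cos\theta+o(1).
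\end{aligned}
\end{equation}

\emph{Step 4: the new stress.} The terms in \eqref{eq:exp} are bounded independently of $\sigma$, and $\rho$ is bounded below on $\Gamma$. Hence $\hat k=(\frac14(\d_x\hat\rho)^2+\hat J^2)/\hat\rho$ satisfies
\begin{equation}\label{eq:k}
\hat k=k+\frac{A^2W^2}\rho-WY+o(1),\qquad Y=\frac A\rho\big(\d_x\rho\cos\theta+2J\sin\theta\big).
\end{equation}
Consequently $\hat R=\hat K-\hat k-p(\hat\rho)$ is given on $\Gamma$ by
\[
\hat R=\big[R-(1+C_1\delta)B\big]+\Big[B-\frac{A^2}\rho\Big]W^2+\big[C_1B-2\d_xA\cos\theta+Y\big]W+o(1).
\]
The first bracket is at least $c$ by \eqref{eq:delta}. The second is nonnegative by the choice of $B$, and the third by \eqref{eq:C1}. So $\hat R>0$ on $\Gamma$ for large $\sigma$. The differences $\hat a-a$, $\hat U-U$ and $\hat R-R$ are continuous and supported in $\Gamma$. Thus $(\hat\rho,\hat J)$ is strict on $I$.

Properties (a) and (d) follow from \eqref{eq:exp} and \eqref{eq:k}, since $A=B=0$ for $t\ge\tau$ and $\rho,R$ are bounded below on $\Gamma$. We also have
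\[
\hat U-U=-\frac{AW}a(\cos\theta,\sin\theta)+o(1),
\]
so (b) follows from \eqref{eq:avg}. Finally, the two energies are equal and $|Y|\le C_1B$. Therefore
\[
\int(\hat R-R)\,dx=-\int(\hat k-k)\,dx+o(1)\le-m_A+C_1\delta\int B\,dx+o(1),
\]
and (c) follows from \eqref{eq:delta}.
\end{proof}

\section{Weak Closure and Non-uniqueness}\label{sect:iter}
We first show that strict subsolutions are dense among all subsolutions.

\begin{prop}\label{prop:approx}
Let $(\rho,J)$ be a subsolution with $\E\le\bar E$ a.e. There are subsolutions, strict on $[0,T]$, whose densities converge to $\rho$ locally uniformly, whose masses converge to that of $\rho$, and whose energies converge to $\bar E$.
\end{prop}

\begin{proof}
For $0<\nu<1$ and $c=\nu^{2/(\gamma-1)}$, the triple
\[
(c\rho,\ c\nu J,\ c\nu^2K)(\nu^2t,\nu x)
\]
defines a subsolution on $[0,T/\nu^2]$ with energy at most $c\nu\bar E\le\bar E$. Its density and its mass converge to the original ones as $\nu\to1$. We may therefore assume that $(\rho,J)$ is defined on a time interval longer than $[0,T]$.

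Let $\kappa(\rho,\xi,J)=(\frac14\xi^2+J^2)/\rho$ for $\rho>0$. Extend it by $0$ at the origin and by $+\infty$ at the other points with $\rho=0$. This function is convex, lower semicontinuous and $1$-homogeneous, hence subadditive. Moreover $\kappa(\rho,\d_x\rho,J)\le k$.

Let $(\rho_1,J_1,K_1)$ be the convolution of $(\rho,J,K)$ with a nonnegative mollifier supported in $(-\eps,0)\times(-\eps,\eps)$. For small $\eps$ it is a smooth solution of \eqref{eq:lin} on $Q$, with $\rho_1,K_1\in C([0,T];L^1)$. By Jensen's inequality,
\[
K_1\ge\kappa(\rho_1,\d_x\rho_1,J_1)+p(\rho_1).
\]
By Lemma \ref{lem:basic}, $\rho_1\to\rho$ uniformly and in $C([0,T];L^1)$ as $\eps\to0$. So \eqref{eq:energy} shows that its energy $\E_1$ satisfies $\limsup_{\eps\to0}\max_t\E_1\le\bar E$.

It remains to make the density and the stress positive and the energy constant. Let $w_L(x)=\frac1\pi\frac L{L^2+x^2}$ with $L\ge1$. Then $\int w_L=1$ and $|\d_x^lw_L|\le CL^{-l}w_L$ for $l\le4$. Given a small $\delta>0$, set
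\[
E'=\max\{\bar E,\max_t\E_1\}+\delta.
\]
The triple $(\rho_1+\delta^2w_L,\,J_1,\,K_1+\frac14\delta^2w_L'')$ solves \eqref{eq:lin} and has energy $\E_1+O(\delta^2)$, uniformly in $L$. Apply Lemma \ref{lem:ode} to it, with $\chi=w_L$ and target energy $E'$. The resulting $y$ is bounded in $C^2$ uniformly in $L$, and
\[
y''\ge2\delta-C\delta^2-CL^{-2}.
\]
The corrected triple is $(\rho_1+\rho_2,J_1+J_2,K_1+K_2)$, where
\[
\rho_2=\delta^2w_L+yw_L'',\qquad J_2=-y'w_L',\qquad K_2=y''w_L+\tfrac14\d_x^2\rho_2.
\]
For $L$ large, depending on $\delta$,
\[
\tfrac12\delta^2w_L\le\rho_2\le2\delta^2w_L,\qquad\kappa(\rho_2,\d_x\rho_2,J_2)+|\d_x^2\rho_2|\le C_\delta L^{-2}w_L.
\]
Also $p(\rho_1+\rho_2)-p(\rho_1)\le C\rho_2$, with $C$ independent of $\delta$ and $L$. By the subadditivity of $\kappa$, the stress of the corrected triple is at least
\[
K_2-\kappa(\rho_2,\d_x\rho_2,J_2)-C\rho_2\ge(2\delta-C\delta^2-C_\delta L^{-2})\,w_L.
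\]
This is positive if we take first $\delta$ small and then $L$ large.

For the corrected triple, $U$ is continuous on $Q$ and $|U|^2\le K_1+K_2\in C([0,T];L^1)$. By the generalized dominated convergence theorem, $U\in C([0,T];L^2)$. Hence the state is continuous in $X$ and the stress is continuous in $L^1$. We have obtained a subsolution, strict on $[0,T]$, with energy $E'$ and with mass increased by $\delta^2$. Letting $\eps,\delta\to0$ concludes the proof.
\end{proof}

We now remove the stress in two stages: first at $t=0$, and then at positive times without changing the initial state.

\begin{prop}\label{prop:iter}
Let $0<\eps<1$.
\begin{itemize}
\item[(1)] If $(\rho,J)$ is strict on $[0,T]$, there is a subsolution $(\rho^*,J^*)$, strict on $(0,T]$ and with the same mass and energy, such that $R^*(0)=0$ and $|\rho^*-\rho|\le\eps$.
\item[(2)] If $(\rho^*,J^*)$ is strict on $(0,T]$ and $R^*(0)=0$, there is a vacuum-free and conservative weak solution $(\rho,J)$, with the same initial state, mass and energy, such that $|\rho-\rho^*|\le\eps$ and $\rho\ge\frac12\rho^*$.
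\end{itemize}
\end{prop}

\begin{proof}
Let $\eps_i=4^{-i-1}\eps$ for $i\ge0$. In both cases we start from the given subsolution and construct $(\rho_{i+1},J_{i+1})$ from $(\rho_i,J_i)$ by Proposition \ref{prop:step}, with tolerance $\eps_i$ and a suitable amplitude $A_i$. Write $D_i(t)=\int R_i(t)\,dx$ and $m_i=m_{A_i}$. By (a), the densities converge uniformly. Their limit is within $\eps$ of the first density and is at least half of it.

Each amplitude is a smooth function, slightly smaller than $\sqrt{\rho_iR_i}$, multiplied by a cut-off. Since $\{R_i(t)\}_{t\in[0,T]}$ is compact in $L^1$, this makes $D_i-m_i$ uniformly small on any prescribed compact subinterval of $I$.

(1) Take $I=[0,T]$ and $\tau_i=2^{-i}T$. Choose $A_i$ supported in $\{t<\tau_i\}$, with $D_i-m_i\le\eps_i$ on $[0,\tau_{i+1}]$, and use $\tau=\tau_i$. By (c),
\[
D_{i+1}\le2\eps_i\quad\text{on }[0,\tau_{i+1}].
\]
For $i\ge1$ it follows that $m_i\le2\eps_{i-1}$ on all of $[0,T]$. By (b), the states converge in $C([0,T];X)$.

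For $t\le\tau_i$ we have $\|R_{i+1}-R_i\|_{L^1}\le D_{i+1}+D_i\le5\eps_{i-1}$. For $t\ge\tau_i$, (d) gives $\|R_{i+1}-R_i\|_{L^1}\le\eps_iD_i\le2\E\eps_i$. Thus $R_i$ converges in $C([0,T];L^1)$, and the limit is a regular subsolution with $R^*(0)=0$. By (d), the functions $\d_x\rho_i,J_i,R_i$ converge uniformly on each set $[\tau_l,T]\times\R$, and there $R^*\ge\frac12R_l>0$. So the limit is strict on $(0,T]$.

(2) Take $I=(0,T]$ and $\tau=\infty$. Each step leaves the subsolution unchanged near $t=0$. Hence $D_i$ is continuous with $D_i(0)=0$, and we can choose $A_i$ with $D_i-m_i\le\eps_i$ on all of $[0,T]$. By (c), $D_{i+1}\le2\eps_i$, so $R_i\to0$ in $C([0,T];L^1)$. Since $m_i\le D_i$, (b) shows that the states converge in $C([0,T];X)$. The limit is a regular subsolution with $R=0$ and with the same initial state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
(1) By Lemma \ref{lem:basic}, a subsequence converges weakly to some $(\rho,J)$. We may assume that $U_n\rightharpoonup U=(\d_xa,\Lambda)$ weakly* in $L^\infty_tL^2_x$, and that $k_n\rightharpoonup\bar k$ weakly* in the dual of $L^1(0,T;C_0(\R))$. Then $J=a\Lambda$, and $R=\bar k-|U|^2\ge0$ by convexity. Passing to the limit in \eqref{eq:lin}, we obtain a subsolution. Next test $e_n$ with $\eta(t)\varphi(x)$, where $\eta\ge0$ and $0\le\varphi\le1$ are continuous with compact support. Letting $n\to\infty$ and then $\varphi\uparrow1$ gives $\E\le\bar E$ a.e.

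(2) Apply Proposition \ref{prop:approx}, and then both parts of Proposition \ref{prop:iter} with $\eps\to0$. The densities converge locally uniformly, and Lemma \ref{lem:basic} gives the weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Let $\mathcal W\subset X$ be the set of initial states of the subsolutions which are strict on $(0,T]$ and satisfy $R^*(0)=0$.

We claim that $\mathcal W$ is dense. It is enough to approximate a state $(a_0,\Lambda_0)$ with $a_0>0$ everywhere. Let $E_0$ be its energy, and consider the solution given by Theorem \ref{thm:exist}. Apply to it Proposition \ref{prop:approx} with $\bar E=E_0$, Proposition \ref{prop:iter}(1) and Lemma \ref{lem:basic}. We obtain states $(a_n,\Lambda_n)\in\mathcal W$ such that $a_n\to a_0$ locally uniformly, $a_n\Lambda_n\rightharpoonup a_0\Lambda_0$, and the masses converge. Their energies converge to $E_0$, because the stresses vanish at $t=0$. It follows that $a_n\to a_0$ in $L^2$, that $\int f(a_n^2)\to\int f(a_0^2)$, and that $U_n\rightharpoonup U_0$ in $L^2$. The convergence of the energies then gives $\|U_n\|_{L^2}\to\|U_0\|_{L^2}$. Thus the convergence is strong in $X$, which proves the claim.

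Now fix a state in $\mathcal W$ and a corresponding subsolution $(\rho^*,J^*)$. Proposition \ref{prop:iter}(2) provides vacuum-free and conservative solutions $(\rho_n,J_n)$ with this initial state, such that $\rho_n\to\rho^*$ uniformly and $\rho_n\ge\frac12\rho^*$. By Lemma \ref{lem:basic} they converge weakly to $(\rho^*,J^*)$.

This limit is not a weak solution. Indeed $\rho^*>0$ forces $\Lambda^*=J^*/\sqrt{\rho^*}$, so \eqref{eq:mom} would imply $\d_xR^*=0$. This is impossible, since $R^*(t)$ is positive and integrable for $t>0$. Consequently no subsequence converges as in Theorem \ref{thm:stab}, and the sequence contains infinitely many different solutions.

Finally, \eqref{eq:gcp} holds with
\[
\lambda_n=-\frac12\d_x^2a_n+\frac{\Lambda_n^2}{2a_n}+f'(\rho_n)a_n.
\]
The functions $a_n$ are bounded below on compact sets, uniformly in $n$, and $L^1\subset H^{-1}$. Hence $\lambda_n$ is bounded in $L^\infty(0,T;H^{-1}_{loc})$, and so is $\d_t\rho_n=-\d_xJ_n$.
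\end{proof}

\begin{rem}
A state with positive density determines its wave function up to a constant phase, and the Schr\"odinger flow is unique in $C_tH^1$. So at most one of the solutions with a given datum in $\mathcal W$ is generated by a solution of the Schr\"odinger equation. By Theorem \ref{thm:exist}, all of them extend to global energy conserving solutions, possibly with vacuum after time $T$. We do not claim that they have any regularity beyond the energy space, nor that they satisfy the entropy inequality of \cite{AMZ1}, whose formulation requires $\lambda\in L^2_{loc}$.
\end{rem}

\section{Continuity of the Energy Density for GCP Solutions}\label{sect:cont}
In \cite[Theorem 2]{AMZ1}, GCP solutions are constructed under the hypothesis that the initial energy density is continuous. We show that this hypothesis is necessary. We also show that the second of the three alternative conditions in \cite[Theorem 4]{AMZ1} always holds.

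\begin{prop}
Let $(\rho,J)$ be a weak solution with $\lambda,\d_ta\in L^\infty(0,T;L^2)$. Then $\sqrt k\in L^\infty(0,T;H^1)$, so $e(t)$ is continuous for a.e. $t$. The initial state, normalized by $\Lambda_0=0$ on $\{\rho_0=0\}$, also has a continuous energy density.
\end{prop}

\begin{proof}
By \eqref{eq:lambda}, $\d_x^2\rho\in L^\infty_tL^1_x$, so $\d_x\rho$ is bounded. By \eqref{eq:vac}, $U=0$ a.e. on the vacuum. Moreover $\d_xJ=-2a\d_ta$. For a.e. $t$, the field $U(t)$ is therefore locally absolutely continuous on $\{a(t)>0\}$. There, as observed in \cite[Section 7]{AMZ1}, a direct computation gives
\[
\d_xk=h,\qquad h:=4\d_xa\,(f'(\rho)a-\lambda)-4\Lambda\d_ta\in L^\infty_tL^1_x.
\]
We show that this identity holds across the vacuum.

Let $\omega\in C_c^\infty(\R)$ equal $1$ near $0$, set $\omega_\delta=\omega(\rho/\delta^2)$, and let $\varphi\in C_c^\infty((0,T)\times\R)$. The function $\varphi(1-\omega_\delta)$ is supported away from the vacuum, and $h=0$ a.e. on the vacuum. Hence
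\[
\iint k\,\d_x\big(\varphi(1-\omega_\delta)\big)\to-\iint h\varphi\qquad\text{as }\delta\to0.
\]
By \eqref{eq:lambda}, the momentum equation reads $\d_tJ+\d_x(\frac12k+a\lambda-f(\rho))=0$. Since $\d_x\omega_\delta\in L^\infty$ and $\d_t\omega_\delta\in L^2$, we may test it with $\varphi\omega_\delta$:
\[
\frac12\iint k\,\d_x(\varphi\omega_\delta)=-\iint a\Lambda\,\d_t(\varphi\omega_\delta)+(a\lambda-f(\rho))\,\d_x(\varphi\omega_\delta).
\]
We have
\[
a|\omega_\delta|\le C\delta,\qquad a|\nabla_{t,x}\omega_\delta|\le C|\nabla_{t,x}a|\,\mathbf 1_{\{0<a<C\delta\}},\qquad f(\rho)\le Ca.
\]
So the right hand side tends to zero by dominated convergence, and $\d_xk=h$ in $\mathcal D'((0,T)\times\R)$. Since $|h|\le C\sqrt k\,(|\lambda|+|\d_ta|+a)$, we conclude that $\sqrt k\in L^\infty_tH^1_x$.

Finally, choose times $t_n\to0$ at which all the above bounds hold. Then $a(t_n)\to a_0$ uniformly, and $J(t_n)\to J_0$ in $L^2_{loc}$ because $J(t_n)$ is bounded in $H^1$. By \eqref{eq:U} and \eqref{eq:vac}, $U(t_n)$ converges in $L^2_{loc}$ to a limit which vanishes on $\{a_0=0\}$. This limit is $(\d_xa_0,\Lambda_0)$. Hence $\sqrt{k_0}\in H^1$, and $e_0$ is continuous.
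\end{proof}

\begin{thebibliography}{99}
\bibitem{AM1} P. Antonelli, P. Marcati, \emph{On the finite energy weak solutions to a system in Quantum Fluid Dynamics}, Comm. Math. Phys. {\bf 287} (2009), 657--686.
\bibitem{AM2} P. Antonelli, P. Marcati, \emph{The Quantum Hydrodynamics system in two space dimensions}, Arch. Ration. Mech. Anal. {\bf 203} (2012), 499--527.
\bibitem{AMZ1} P. Antonelli, P. Marcati, H. Zheng, \emph{Genuine Hydrodynamic Analysis to the 1-D QHD system: Existence, Dispersion and Stability}, Comm. Math. Phys. {\bf 383} (2021). Numbering refers to arXiv:1910.08104.
\bibitem{AMZ2} P. Antonelli, P. Marcati, H. Zheng, \emph{An intrinsically hydrodynamic approach to multidimensional QHD systems}, arXiv:1912.05448.
\bibitem{AMZ3} P. Antonelli, P. Marcati, H. Zheng, \emph{The time-relaxation limit for weak solutions to the quantum hydrodynamics system}, arXiv:2412.16800.
\bibitem{BGS} F. B\'ethuel, P. Gravejat, D. Smets, \emph{Stability in the energy space for chains of solitons of the one-dimensional Gross-Pitaevskii equation}, arXiv:1206.2221.
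\bibitem{BGL} D. Bresch, M. Gisclon, I. Lacroix-Violet, \emph{On Navier-Stokes-Korteweg and Euler-Korteweg systems: application to quantum fluids models}, arXiv:1703.09460.
\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol, \emph{Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1}, J. Eur. Math. Soc. {\bf 24} (2022).
\bibitem{BV} T. Buckmaster, V. Vicol, \emph{Nonuniqueness of weak solutions to the Navier-Stokes equation}, Ann. of Math. {\bf 189} (2019), 101--144.
\bibitem{DS1} C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{The Euler equations as a differential inclusion}, Ann. of Math. {\bf 170} (2009), 1417--1436.
\bibitem{DS2} C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. {\bf 195} (2010), 225--260.
\bibitem{DFM} D. Donatelli, E. Feireisl, P. Marcati, \emph{Well/ill posedness for the Euler-Korteweg-Poisson system and related problems}, Comm. Partial Differential Equations {\bf 40} (2015), 1314--1335.
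\bibitem{GLT} J. Giesselmann, C. Lattanzio, A. Tzavaras, \emph{Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics}, Arch. Ration. Mech. Anal. {\bf 223} (2017), 1427--1484.
\bibitem{GMPR} N. Gismondi, K. Ma, M. Pathak, A. F. Radu, \emph{Non-unique solutions to the periodic gKdV equation}, arXiv:2606.06916.
\bibitem{MS} P. Markowich, J. Sierra, \emph{Non-uniqueness of weak solutions of the Quantum-Hydrodynamic system}, Kinet. Relat. Models {\bf 12} (2019), 347--356.
\bibitem{MoS} S. Modena, G. Sattig, \emph{Convex integration solutions to the transport equation with full dimensional concentration}, arXiv:1902.08521.
\bibitem{P} Q. Peng, \emph{Sharp nonuniqueness for singular solutions of the one-dimensional periodic cubic NLS}, arXiv:2608.07866.
\bibitem{SW} L. Sz\'ekelyhidi Jr., E. Wiedemann, \emph{Young measures generated by ideal incompressible fluid flows}, Arch. Ration. Mech. Anal. {\bf 206} (2012), 333--366.
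\bibitem{Tar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.
\bibitem{W} R. Wegner, \emph{Global-in-time well-posedness of the one-dimensional hydrodynamic Gross-Pitaevskii equations without vacuum}, arXiv:2303.04606.
\bibitem{Z} H. Zheng, \emph{Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus}, arXiv:2602.21804.
\end{thebibliography}
\end{document}
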